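\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\bbox}{\hfill $\Box$}

\title{{\bf\Large A short proof of the non-asymptotic bounds for the Dickman approximation of Quickselect}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_{n,m}$ count the comparisons that Quickselect uses to find the element of rank $m$ among $n$ distinct numbers, and let $W_{n,m}=C_{n,m}/n-1$. Goldstein gave explicit bounds on the Wasserstein distance $d_1$ between $W_{n,m}$ and a Dickman variable $D$. We derive these bounds, with smaller constants, from one telescoping sum. For all $n\ge m\ge 1$,
\[
d_1(W_{n,m},D)\le \frac{7m\log(n/m)+10m}{n}
\quad\mbox{and}\quad
d_1(W_{n,1},D)=\frac{2}{n}\sum_{j=1}^n\frac1j .
\]
The proof needs no distributional transform of $W_{n,m}$ and no formula for the mean running time. A separate short count shows that $d_1(W_{n,m},D)$ is asymptotic to $2(m/n)\log(n/m)$ when $m\to\infty$ and $m=o(n)$.
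\end{abstract}

\section{Introduction}
A non-negative random variable $D$ has the standard Dickman distribution when
\begin{equation}\label{eq:fixed}
D=_d U(D+1),
\end{equation}
where $U$ is uniform on the unit interval and independent of $D$, and $=_d$ stands for equality in law. Exactly one law on $[0,\infty)$ has this property; see \cite{DF,PW}. It originates in Dickman's count of the integers free of large prime factors \cite{Dickman}, and it is also a limit law for weighted sums of independent variables \cite{BG} and for edge lengths in random spanning trees \cite{PW}.

Our subject is its appearance in Hoare's Quickselect algorithm \cite{Hoare}. To find the $m^{th}$ smallest of $n$ distinct numbers, which we call the target, the algorithm draws a pivot uniformly from the list and compares it with all the other entries. It stops if the pivot is the target. If not, it keeps only the entries on the same side of the pivot as the target, and repeats. Write $C_{n,m}$ for the total number of comparisons, and set
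\[
W_{n,m}=\frac1n C_{n,m}-1.
\]
Hwang and Tsai \cite{HT} proved that $W_{n,m}$ converges in law to $D$ when $m=o(n)$. Goldstein \cite[Theorems 1.1 and 1.2]{G} made this quantitative in the Wasserstein distance $d_1$, showing that for all $n\ge m$,
\begin{equation}\label{eq:Goldstein}
n\,d_1(W_{n,m},D)\le
\begin{cases}
8\log(n/2)+10, & m=1,\\
(46m+8)\log(n/m)+54m+8, & m\ge2.
\end{cases}
\end{equation}
We give a short proof of \eqref{eq:Goldstein} in the following stronger form. Throughout, $h_n=\sum_{j=1}^n 1/j$.

\begin{theorem}\label{thm:one}
For all $n\ge1$,
\[
d_1(W_{n,1},D)=\frac{2h_n}{n}.
\]
\end{theorem}

\begin{theorem}\label{thm:m}
For all $n\ge m\ge1$,
\[
d_1(W_{n,m},D)\le\frac{7m\log(n/m)+10m}{n}.
\]
\end{theorem}

The first line of \eqref{eq:Goldstein} follows because $2h_n\le 2\log n+2$ and $2<10-8\log2$. The second follows by comparing coefficients.

The next result is a supplement, and is not needed for \eqref{eq:Goldstein}. Its lower bound comes from the proof of Theorem 1.3 in \cite{G}, where the approach is credited to Neininger. What we add is an upper bound whose leading term matches it for large $m$.

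\begin{theorem}\label{thm:sharp}
For all $n\ge m\ge1$,
\[
2[(m-2)h_n-(m+2)h_m+3]\le n\,d_1(W_{n,m},D)\le 2m\log(n/m)+6m.
\]
In particular, $d_1(W_{n,m},D)\sim 2(m/n)\log(n/m)$ when $m\to\infty$ and $m=o(n)$.
\end{theorem}

The following classical formula is used for that lower bound and in no other proof.

\begin{theorem}[Knuth \cite{Knuth}]\label{thm:Knuth}
For all $n\ge m\ge1$,
\[
E[C_{n,m}]=2[n+3+(n+1)h_n-(m+2)h_m-(n-m+3)h_{n-m+1}].
\]
\end{theorem}

Recall that $d_1(X,Y)$ is the supremum of $|Eg(X)-Eg(Y)|$ over all $1$-Lipschitz functions $g$. Directly from this definition, integrable variables $X$ and $Y$ on a common space satisfy
\begin{equation}\label{eq:d1}
|E[X]-E[Y]|\le d_1(X,Y)\le E|X-Y|.
\end{equation}
All our upper bounds come from one inequality, which charges each stage of the algorithm twice the current rank of the target.

\begin{theorem}\label{thm:rank}
Let $M_k$ be the rank of the target in the list that remains after $k$ stages, with $M_k=0$ once the algorithm has stopped. Then for all $n\ge m\ge1$,
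\[
d_1(W_{n,m},D)\le\frac2n\sum_{k\ge0}E[M_k],
\]
with equality when $m=1$.
\end{theorem}

The proof of \eqref{eq:Goldstein} in \cite{G} compares $W_{n,m}$ with its own image under the transformation in \eqref{eq:fixed}, by way of an inequality for generalized Dickman laws that we do not need. It therefore has to couple two runs of the algorithm. This takes six lemmas: one on interchanging nested integer parts, two on changing the length of the list by one, two on recursive inequalities, and a bound on the mean drawn from Theorem \ref{thm:Knuth}. We follow a single run and build $D$ from the uniform variables that choose its pivots. The difference $D-W_{n,m}$ is then an explicit finite sum.

Section \ref{sec:quick} sets up the algorithm and deduces Theorems \ref{thm:one} and \ref{thm:m} from Theorem \ref{thm:rank}. Section \ref{sec:rank} proves Theorem \ref{thm:rank}, which completes the proof of \eqref{eq:Goldstein}. Section \ref{sec:sharp} proves the supplement.

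Several ingredients come from earlier work. The Markov chain of list sizes and ranks is that of Gr\"ubel \cite{Grubel}, and we generate its pivots from uniform variables as in \cite{G}. The series for $D$ is standard \cite{DF,HT}, and so is the geometric decay of the list sizes; see Devroye \cite{Devroye}. Closest in spirit is the work of Kodaj and M\'ori \cite{KM}, for which we rely on the account in \cite[Section 1.1]{FH}. They show by coupling that the normalized cost is stochastically smaller than its continuous counterpart from \cite{GR}, and obtain Wasserstein convergence by comparing means. The equality in Theorem \ref{thm:one} is an instance of their principle, whereas the inequality in Theorem \ref{thm:rank} requires no stochastic ordering and goes directly to the Dickman law. For the Kolmogorov distance and $m=1$, Bhattacharjee and Schulte \cite{BS} obtain the optimal order $\log n/n$ by Stein's method; their approach is extended to randomly weighted sums in \cite{B}.

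\section{The Quickselect Chain and the Proofs of Theorems \ref{thm:one} and \ref{thm:m}}\label{sec:quick}
Let $U_0,U_1,\ldots$ be independent and uniform on $[0,1)$. Let $N_k$ be the size of the list after $k$ stages, so that $(N_0,M_0)=(n,m)$. When $N_k\ge1$, take the next pivot to be the entry of rank
\[
R_k=\lfloor N_kU_k\rfloor+1.
\]
Given the past, $R_k$ is uniform on $\{1,\ldots,N_k\}$, and the algorithm moves to
\begin{equation}\label{eq:chain}
(N_{k+1},M_{k+1})=
\begin{cases}
(R_k-1,\,M_k), & R_k>M_k,\\
(0,0), & R_k=M_k,\\
(N_k-R_k,\,M_k-R_k), & R_k<M_k.
\end{cases}
\end{equation}
The state $(0,0)$ is absorbing, and is first reached at a time $T\le n$. A stage that starts with $N_k$ entries costs $N_k-1$ comparisons, so
\begin{equation}\label{eq:cost}
C_{n,m}=\sum_{k=0}^{T-1}(N_k-1).
\end{equation}

\subsection{The case $m=1$}
\noindent\emph{Proof of Theorem \ref{thm:one}:} Here $M_k={\bf 1}(k<T)$, so Theorem \ref{thm:rank} gives $d_1(W_{n,1},D)=2t_n/n$, where $t_n=E[T]$. Since $N_1$ is uniform on $\{0,\ldots,n-1\}$, we have $nt_n=n+\sum_{j=0}^{n-1}t_j$, with $t_0=0$. Subtracting the same relation for $n-1$ gives $t_n=t_{n-1}+1/n$, and hence $t_n=h_n$. \bbox

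\subsection{The case of general $m$}
\noindent\emph{Proof of Theorem \ref{thm:m}:} As $R_k-1\le N_kU_k<R_k$, the rule \eqref{eq:chain} gives
\[
N_{k+1}\le N_k\max(U_k,1-U_k).
\]
The last factor is independent of $N_k$ and has mean $3/4$, so $E[N_k]\le(3/4)^kn$. Let $K=\lceil\log_{4/3}(n/m)\rceil$. Using $M_k\le m$ for $k<K$ and $M_k\le N_k$ for $k\ge K$,
\[
\sum_{k\ge0}E[M_k]\le mK+4(3/4)^Kn\le m(K+4)\le \frac{m\log(n/m)}{\log(4/3)}+5m.
\]
Since $2/\log(4/3)<7$, the claim follows from Theorem \ref{thm:rank}. \bbox

\section{Proof of Theorem \ref{thm:rank}}\label{sec:rank}
\noindent\emph{Proof:} With the uniform variables of Section \ref{sec:quick}, set
\[
X_k=1+U_k+U_kU_{k+1}+U_kU_{k+1}U_{k+2}+\cdots\quad\mbox{for $k\ge0$.}
\]
These variables have a common law with mean $2$. Moreover $X_k=1+U_kX_{k+1}$, and $X_{k+1}$ is independent of $(U_0,\ldots,U_k)$. Thus $X_0-1$ satisfies \eqref{eq:fixed}, and we may take $D=X_0-1$.

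Since $N_0=n$ and $N_T=0$,
\[
nX_0=\sum_{k=0}^{T-1}(N_kX_k-N_{k+1}X_{k+1})
=\sum_{k=0}^{T-1}\big[N_k+(N_kU_k-N_{k+1})X_{k+1}\big].
\]
Subtracting \eqref{eq:cost} yields
\begin{equation}\label{eq:identity}
n(D-W_{n,m})=\sum_{k=0}^{T-1}\big[1+(N_kU_k-N_{k+1})X_{k+1}\big].
\end{equation}

Condition on $U_0,\ldots,U_{k-1}$, which determine $N_k$, $M_k$ and the event $\{k<T\}$. On that event write
\begin{equation}\label{eq:split}
N_kU_k-N_{k+1}=\big(N_kU_k-\lfloor N_kU_k\rfloor\big)+\big(R_k-1-N_{k+1}\big).
\end{equation}
The first term is uniform on $[0,1)$. By \eqref{eq:chain}, the second is $0$ when $R_k>M_k$ and is $M_k-1$ when $R_k=M_k$. For each of the other $M_k-1$ values of $R_k$ it is at most $N_k-1$ in absolute value, being a difference of two numbers in $[0,N_k-1]$. Hence the conditional mean of $|N_kU_k-N_{k+1}|$ is at most
\[
\frac12+\frac{(M_k-1)+(M_k-1)(N_k-1)}{N_k}=M_k-\frac12.
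\]
As $X_{k+1}$ has mean $2$ and is independent of $(U_0,\ldots,U_k)$, identity \eqref{eq:identity} gives
\begin{equation}\label{eq:final}
nE|D-W_{n,m}|\le\sum_{k\ge0}E\Big[{\bf 1}(k<T)\Big(1+2\big(M_k-\tfrac12\big)\Big)\Big]=2\sum_{k\ge0}E[M_k].
\end{equation}
The asserted inequality now follows from \eqref{eq:d1}.

When $m=1$ the second term of \eqref{eq:split} always vanishes. Every summand in \eqref{eq:identity} is then positive, and \eqref{eq:final} is an equality. In particular $D\ge W_{n,1}$, so the two bounds in \eqref{eq:d1} coincide. \bbox

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
For the upper bound we estimate the sum in Theorem \ref{thm:rank} more closely, using the familiar argument from the analysis of Quicksort that asks which element of an interval is the first to become a pivot.

\medskip
\noindent\emph{Proof of Theorem \ref{thm:sharp}:} Take the numbers to be $1,\ldots,n$. Put them in a uniformly random order, and let each pivot be the earliest member of the current list. Given the previous pivots, the relative order of the current list is uniform, so this produces the chain \eqref{eq:chain}.

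Until the algorithm stops, the current list is an interval of integers containing $m$, and $M_k$ counts its elements that are at most $m$. Hence $\sum_kM_k=\sum_{a=1}^mT_a$, where $T_a$ is the number of stages that start with the whole block $B_a=\{m-a+1,\ldots,m\}$ in the list.

At most one of these $T_a$ stages has its pivot in $B_a$, since pivots are discarded. A number $j$ at distance $t\ge1$ from $B_a$ can be the pivot of such a stage only if it is the earliest of the $a+t$ elements of the smallest interval containing $j$ and $B_a$. This has probability $1/(a+t)$. There are $m-a$ numbers to the left of $B_a$ and $n-m$ to its right, so
\[
E[T_a]\le1+\sum_{t=1}^{m-a}\frac1{a+t}+\sum_{t=1}^{n-m}\frac1{a+t}
\le1+\log\frac ma+\log\frac na
=1+\log\frac nm+2\log\frac ma.
\]
Because $\sum_{a=1}^m\log(m/a)=\log(m^m/m!)\le m$, summing over $a$ gives
\[
\sum_{k\ge0}E[M_k]\le m\log(n/m)+3m,
\]
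and Theorem \ref{thm:rank} yields the upper bound.

For the lower bound we argue as in \cite{G}. By \eqref{eq:d1}, $E[D]=1$ and Theorem \ref{thm:Knuth},
\begin{align*}
n\,d_1(W_{n,m},D)&\ge E[C_{n,m}]-2n\\
&=2[(m-2)h_n-(m+2)h_m+3]+2(n-m+3)(h_n-h_{n-m+1}),
\end{align*}
and the last term is non-negative.

Finally, the lower bound in the theorem equals $2(m-2)(h_n-h_m)-8h_m+6$. Since $|h_n-h_m-\log(n/m)|\le1$ and $h_m\le m$, this is $2(m-2)\log(n/m)+O(m)$. Both bounds are therefore asymptotic to $2m\log(n/m)$ when $m$ and $n/m$ tend to infinity. \bbox

\begin{thebibliography}{99}

\bibitem{B} Bhattacharjee, C. (2026). Dickman approximation of randomly weighted sums via Stein's method. arXiv:2606.27875.

\bibitem{BG} Bhattacharjee, C. and Goldstein, L. (2019). Dickman approximation in simulation, summations and perpetuities. \emph{Bernoulli} {\bf 25}, 2758--2792.

\bibitem{BS} Bhattacharjee, C. and Schulte, M. (2022). Dickman approximation of weighted random sums in the Kolmogorov distance. arXiv:2211.10171.

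\bibitem{Devroye} Devroye, L. (1984). Exponential bounds for the running time of a selection algorithm. \emph{J. Comput. System Sci.} {\bf 29}, 1--7.

\bibitem{DF} Devroye, L. and Fawzi, O. (2010). Simulating the Dickman distribution. \emph{Statist. Probab. Lett.} {\bf 80}, 242--247.

\bibitem{Dickman} Dickman, K. (1930). On the frequency of numbers containing prime factors of a certain relative magnitude. \emph{Ark. Mat. Astr. Fys.} {\bf 22A}, no.~10, 1--14.

\bibitem{FH} Fill, J. A. and Hung, W.-C. (2021). Density functions for QuickQuant and QuickVal. arXiv:2109.14749.

\bibitem{G} Goldstein, L. (2018). Non-asymptotic distributional bounds for the Dickman approximation of the running time of the Quickselect algorithm. \emph{Electron. J. Probab.} {\bf 23}, 1--13. arXiv:1703.00505.

\bibitem{Grubel} Gr\"ubel, R. (1998). Hoare's selection algorithm: a Markov chain approach. \emph{J. Appl. Probab.} {\bf 35}, 36--45.

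\bibitem{GR} Gr\"ubel, R. and R\"osler, U. (1996). Asymptotic distribution theory for Hoare's selection algorithm. \emph{Adv. in Appl. Probab.} {\bf 28}, 252--269.

\bibitem{Hoare} Hoare, C. A. R. (1961). Algorithm 65: Find. \emph{Comm. ACM} {\bf 4}, 321--322.

\bibitem{HT} Hwang, H.-K. and Tsai, T.-H. (2002). Quickselect and the Dickman function. \emph{Combin. Probab. Comput.} {\bf 11}, 353--371.

\bibitem{Knuth} Knuth, D. E. (1972). Mathematical analysis of algorithms. In \emph{Information Processing 71}, North-Holland, Amsterdam, 19--27.

\bibitem{KM} Kodaj, B. and M\'ori, T. F. (1997). On the number of comparisons in Hoare's algorithm ``FIND''. \emph{Studia Sci. Math. Hungar.} {\bf 33}, 185--207.

\bibitem{PW} Penrose, M. D. and Wade, A. R. (2004). Random minimal directed spanning trees and Dickman-type distributions. \emph{Adv. in Appl. Probab.} {\bf 36}, 691--714.

\end{thebibliography}
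\end{document}
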